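\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Diameter-Ramsey Simplices and Transitive Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which simplices are diameter-Ramsey: they are exactly
those whose circumradius is at most $1/\sqrt2$ times their diameter.
In particular, a triangle is diameter-Ramsey if and only if none of
its angles exceeds $135^\circ$. This answers a question of Frankl,
Pach, Reiher and R\"odl. We also show that a simplex embeds into a
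transitive set of the same diameter precisely when the inequality is
strict, and that it then satisfies a density theorem of Kahn--Kalai
type.
\end{abstract}

\section{Introduction}
A finite set $X$ in Euclidean space is {\it Ramsey} if, for any number
$r$ of colours, there is a finite set $Y$ (in some dimension) every
$r$-colouring of which contains a monochromatic copy of $X$. Here
`copy' always means congruent copy. The notion goes back to Erd\H{o}s,
Graham, Montgomery, Rothschild, Spencer and Straus~\cite{egmrss}.
Frankl and R\"odl~\cite{simplices} proved that every {\it simplex}
(affinely independent set of at least two points) is Ramsey, and a
classification of all Ramsey sets has recently been given
in~\cite{openai}.

Frankl, Pach, Reiher and R\"odl~\cite{fprr} call $X$ {\it
diameter-Ramsey} if $Y$ can always be chosen to have the same diameter
as $X$. When $X$ has two points this is the setting of Borsuk's
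problem. They showed that acute and right-angled triangles are
diameter-Ramsey, as are simplices close enough to a regular one, and
that triangles with an angle greater than $150^\circ$ are not. They
raised the question of whether any obtuse triangle is diameter-Ramsey.

Corsten and Frankl~\cite{cf} lowered $150^\circ$ to $135^\circ$, by
showing that a diameter-Ramsey set of diameter $D$ has circumradius at
most $D/\sqrt2$. (The {\it circumsphere} of $X$ is the sphere through
its points that is centred in its affine hull.) They conjectured that
a simplex is diameter-Ramsey if and only if its convex hull contains
its circumcentre, which would exclude all obtuse triangles.
Mao~\cite{mao} found counterexamples to this in each dimension from
three upwards. As far as we know, no obtuse triangle has been shown to
be diameter-Ramsey.

In this note we solve the problem for all simplices. It turns out that
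the necessary condition of Corsten and Frankl is also sufficient.

\begin{theorem}\label{t:main}
A simplex of diameter $D$ and circumradius $\rho$ is diameter-Ramsey
if and only if $\rho\le D/\sqrt2$.
\end{theorem}
\noindent
The proof shows a little more: for any simplex, the least $\Delta$
such that $Y$ can be taken of diameter at most $\Delta$ for every $r$
is $\max(D,\sqrt2\rho)$. A triangle with largest angle $\gamma$ has
$D=2\rho\sin\gamma$ and $\gamma\ge60^\circ$, so we obtain the
following.

\begin{corollary}\label{c:main}
A triangle is diameter-Ramsey if and only if its largest angle is at
most $135^\circ$.\qed
\end{corollary}

A linear relation plays a part here, as in Leader, Russell and Walters~\cite{lrw}.
They showed that some cyclic quadrilaterals do not embed into any {\it
transitive} set (a finite set on which its isometry group acts
transitively) by studying the linear relation between the vertices
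instead of the distances. A simplex has no affine relations. However,
when placed on a sphere of radius $D/\sqrt2$ about the origin, it
acquires a linear relation exactly when $\rho=D/\sqrt2$. We shall not
need the transcendence argument of~\cite{lrw}, as what matters here is
the sum and the signs of the coefficients. Their sum is non-zero, and
this rules out a transitive $Y$. But one of them is negative, and this
will let us build $Y$ on a family of concentric spheres. When there is
no relation, one sphere is enough and much more is true.

\begin{theorem}\label{t:trans}
A simplex $X$ of diameter $D$ and circumradius $\rho$ embeds into a
transitive set of diameter $D$ if and only if $\rho<D/\sqrt2$. In this
case there is $c>1$ such that, for all large $d$, there is a
transitive set $Y\subset\R^d$ of diameter $D$ in which every subset of
size at least $c^{-\sqrt d}|Y|$ contains a copy of $X$.
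\end{theorem}
\noindent
Thus more than $c^{\sqrt d}$ colours are needed to avoid a
monochromatic $X$ in $Y$. A bound of this form was proved for two
points by Kahn and Kalai~\cite{kk}, in their disproof of Borsuk's
conjecture, and for regular simplices in~\cite{fprr}. Note also that a
triangle with an angle of $135^\circ$ is diameter-Ramsey although it
lies in no transitive set of its own diameter.

Neither theorem extends to all spherical sets. The kites of~\cite{lrw}
have $\rho=D/2$ and embed into no transitive set at all. And if we add
to P\'alv\"olgyi's non-Ramsey cyclic heptagon~\cite{hept} the antipode
of one of its vertices, we obtain a set with $\rho=D/2$ that is not
even Ramsey. This leaves the following, which we cannot answer even
for the regular pentagon.

\begin{question}
Is every Ramsey set with $\rho\le D/\sqrt2$ diameter-Ramsey?
\end{question}

\section{Proof of Theorem~\ref{t:main}}
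From now on $X=\{x_1,\dots,x_m\}$ is a simplex, scaled so that
$D=\sqrt2$, and we write $d_{ij}=|x_i-x_j|^2$. The reason for this
scaling is that a set of unit vectors has diameter at most $\sqrt2$
exactly when all of its inner products are non-negative.

Write the circumcentre of $X$ as $o=\sum_i\lambda_ix_i$, where
$\sum_i\lambda_i=1$. The $\lambda_i$ are the same for every copy of
$X$. Expanding $|(x_i-o)+o|^2$ shows that, wherever $X$ is placed,
\begin{equation}\label{e:centre}
\sum_i\lambda_i|x_i|^2=\rho^2+|o|^2\ge\rho^2 .
\end{equation}

If $\rho\le1$ then we may make the $x_i$ unit vectors, by moving $o$
to the origin and then appending the coordinate $\sqrt{1-\rho^2}$ to
each point. Their Gram matrix $G$ has entries
$G_{ij}=1-d_{ij}/2\ge0$. By affine independence, $G$ is positive
definite if $\rho<1$, while if $\rho=1$ then its kernel is spanned by
$\lambda=(\lambda_1,\dots,\lambda_m)$.

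Following Frankl and R\"odl~\cite{simplices}, we shall shrink $X$ by
subtracting a small constant $2\eta$ from each squared distance, find
approximate copies of the shrunken simplex, and then use the room
gained to remove the errors. The difficulty is that the diameter has
to be controlled exactly throughout. We begin by putting the vertices
of the shrunken simplex on concentric spheres. In the next two lemmas
the constants implied by $O(\cdot)$ depend only on $X$ and $L$, and
$[L]$ denotes $\{1,\dots,L\}$.

\begin{lemma}\label{l:spheres}
Let $\rho\le1$ and $L\ge m$. For all sufficiently small $\eta>0$ there
are radii $R_1,\dots,R_L$, with $1-O(\eta)\le R_a^2\le1-\eta$, such
that for any $a_1<\dots<a_m$ in $[L]$ there are points $y_1,\dots,y_m$
with
\[
|y_i|=R_{a_i}\quad\text{and}\quad|y_i-y_j|^2=d_{ij}-2\eta\quad(i\ne j).
\]
\end{lemma}
\begin{proof}
We take $R_a^2=1-\eta-\eta h_a$, for numbers $h_a\ge0$ independent of
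$\eta$ to be chosen below. The conditions on the $y_i$ then say that
their Gram matrix is $G+\eta H$, where
\[
H_{ij}=-\tfrac12(h_{a_i}+h_{a_j})-\delta_{ij}.
\]
So it is enough to make $G+\eta H$ positive definite for small $\eta$.
If $\rho<1$ then this holds with $h_a=0$.

Now let $\rho=1$. Taking $j$ with $\lambda_j>0$, the equation
$\sum_i\lambda_iG_{ij}=0$ shows that some $\lambda_i$ is negative. We
suppose the vertices numbered, once and for all, so that
$\lambda_m<0$. Put $h_a=C^a$. If $C$ is large enough in terms of $X$
then
\[
\lambda^TH\lambda=-\sum_i\lambda_ih_{a_i}-\sum_i\lambda_i^2
\ge C^{a_m-1}\Big(C|\lambda_m|-\sum_{i<m}|\lambda_i|\Big)-\sum_i\lambda_i^2>0 .
\]
Hence, on the unit sphere of $\R^m$, the quadratic form $H$ is
positive in an open neighbourhood of $\pm\lambda/|\lambda|$. The form
$G$ is non-negative, and is bounded away from zero outside this
neighbourhood. So $G+\eta H$ is positive definite for small $\eta$.
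There are only finitely many choices of $a_1,\dots,a_m$, so the lemma
follows.
\end{proof}

The heart of the proof is the next lemma. It gives, without any
increase in diameter, a random approximate copy of the shrunken
simplex in which the distribution of each vertex depends only on which
sphere it is on. We achieve this by hiding the vertex as one factor of
a long tensor product. (A similar device is known in quantum
information theory as convex splitting~\cite{adj}.)

\begin{lemma}\label{l:key}
Let $\rho\le1$ and $L\ge m$. There is a constant $B$ such that, for
all sufficiently small $\eta>0$, there are a finite probability space
$(\Sigma,\nu)$ and a map $f$ from $[L]\times\Sigma$ to a Euclidean
space with the following properties.
\begin{enumerate}
\item[(i)] Any two values of $f$ are at squared distance at most
$2-2\eta$.
\item[(ii)] For any $a_1<\dots<a_m$ in $[L]$ there is a random
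$m$-tuple $(\sigma_1,\dots,\sigma_m)$, with each $\sigma_i$
distributed according to $\nu$, such that with probability at least
$1-m\eta^2$ we have
\begin{equation}\label{e:good}
\Big|\,|f(a_i,\sigma_i)-f(a_j,\sigma_j)|^2-(d_{ij}-2\eta)\Big|\le B\eta^2
\quad\text{for all }i\ne j.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
By a {\it letter} we mean a pair $\ell=(\tau,i)$, where
$\tau=\{a_1<\dots<a_m\}\subset[L]$ and $i\in[m]$. The {\it level} of
this letter is $a_i$. Let $\Lambda$ be the set of letters. For each
$\tau$ take the points $y_{\tau,1},\dots,y_{\tau,m}$ given by
Lemma~\ref{l:spheres}, using orthogonal subspaces for different
$\tau$, and let $p_\ell=y_\ell/|y_\ell|$.

We have $\ip{p_{\tau,i}}{p_{\tau,j}}=G_{ij}+O(\eta)$. So there is
$\delta=O(\eta)$, with $\delta\ge0$, such that all these inner
products are at least $-\delta/2$. Also, for small $\eta$, the vector
$b_\tau=\sum_jp_{\tau,j}$ has inner product at least $1/2$ with each
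$p_{\tau,j}$. Let $u_{\tau,i}$ be the unit vector in the direction of
$p_{\tau,i}+\delta b_\tau$. It has non-negative inner product with
each $p_{\tau,j}$, it is a non-negative combination of these vectors,
and it is within $O(\eta)$ of $p_{\tau,i}$. Thus for all letters
$\ell,\ell'$ we have
\begin{equation}\label{e:up}
\ip{u_\ell}{p_{\ell'}}\ge0,\qquad\ip{u_\ell}{u_{\ell'}}\ge0,\qquad
\ip{u_\ell}{p_\ell}=1-O(\eta^2).
\end{equation}

Fix $N\ge|\Lambda|/\eta^4$. A {\it marked word} is a word in
$\Lambda^N$ in which, for each letter that occurs, exactly one of its
occurrences has been marked. Let $\Sigma$ be the set of marked words,
and let $\nu$ be the distribution obtained by choosing the word
uniformly and then choosing its marks uniformly. Define
\[
f(a,\sigma)=R_a\,z_1\otimes\dots\otimes z_N,
\]
where, if $\ell$ is the letter in position $t$ of $\sigma$,
\[
z_t=\begin{cases}
p_\ell&\text{if position $t$ is marked and $\ell$ has level $a$,}\\
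u_\ell&\text{otherwise.}
\end{cases}
\]

To prove (i), consider two values $f(a,\sigma)$ and $f(a',\sigma')$.
Their inner product is $R_aR_{a'}\prod_t\ip{z_t}{z'_t}$. If this is
non-negative then their squared distance is at most
$R_a^2+R_{a'}^2\le2-2\eta$. If not, then some $\ip{z_t}{z'_t}$ is
negative. By (\ref{e:up}) we must have $z_t=p_{\tau,i}$ and
$z'_t=p_{\tau,j}$ for some $\tau$ and $i\ne j$, and so the letters
$(\tau,i)$ and $(\tau,j)$ have levels $a$ and $a'$. Hence our two
points have the same norms as $y_{\tau,i}$ and $y_{\tau,j}$. Their
inner product is at least $\ip{y_{\tau,i}}{y_{\tau,j}}$, as the other
factors have modulus at most $1$. So their squared distance is at most
$d_{ij}-2\eta\le2-2\eta$.

To prove (ii), let $\tau=\{a_1<\dots<a_m\}$. Choose $w\in\Lambda^N$
and $t\in[N]$ uniformly and independently. Form $\sigma_i$ from $w$ by
writing $(\tau,i)$ in position $t$, marking it, and then marking a
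uniformly chosen occurrence of each other letter present. In the inner
product of $f(a_i,\sigma_i)$ and $f(a_j,\sigma_j)$, position $t$
contributes the factor $\ip{p_{\tau,i}}{p_{\tau,j}}$. In any other
position the two words have the same letter $\ell$, so the factor is
$1$ or $\ip{u_\ell}{p_\ell}$. The latter needs a mark, so it happens
at most $2|\Lambda|$ times. By (\ref{e:up}), the inner product is
therefore $\ip{y_{\tau,i}}{y_{\tau,j}}+O(\eta^2)$. Thus (\ref{e:good})
always holds, for a suitable $B=B(X,L)$.

It remains to adjust the distributions. Let $c(\sigma)$ be the number
of occurrences of $(\tau,i)$ in $\sigma$. Then $\sigma_i$ takes the
value $\sigma$ with probability $\nu(\sigma)\,|\Lambda|c(\sigma)/N$.
Under $\nu$ the variable $c$ is binomial with parameters $N$ and
$1/|\Lambda|$, so the total variation distance between $\nu$ and the
distribution of $\sigma_i$ is
\[
\frac12\,\E_\nu\left|\frac{|\Lambda|c}{N}-1\right|\le\sqrt{|\Lambda|/N}\le\eta^2 .
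\]
We may therefore alter each $\sigma_i$, on an event of probability at
most $\eta^2$, so that its distribution becomes $\nu$.
\end{proof}

Next we show how to remove the errors. Each approximate copy needs its
own correction, and a point may lie in very many copies. So we replace
each point by many points, each of which carries the corrections for
just $m$ copies. The proof that this keeps the Ramsey property is a
hypergraph version of the argument of Harner and Entringer~\cite{he}
for colouring the arcs of a digraph.

\begin{lemma}\label{l:exact}
Let $r$ be a positive integer, $K=2^{m2^r}$ and $0<\eta<1$. Let $V$ be
a finite set, $\cE$ a family of $m$-tuples of distinct elements of
$V$, and $F$ a map from $V$ to a Euclidean space. Suppose that
\begin{enumerate}
\item[(a)] $|F(v)-F(v')|^2\le2-2\eta$ for all $v,v'\in V$;
\item[(b)] if $(v_1,\dots,v_m)\in\cE$ and $i\ne j$ then
$|F(v_i)-F(v_j)|^2$ is within $\eta/m^2$ of $d_{ij}-2\eta$;
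\item[(c)] if two members of $\cE$ have two elements in common, then
each of these elements occupies the same position in both;
\item[(d)] every $K$-colouring of $V$ makes some member of $\cE$
monochromatic.
\end{enumerate}
Then there is a finite set $Y$ of diameter at most $\sqrt2$ every
$r$-colouring of which contains a monochromatic copy of $X$.
\end{lemma}
\begin{proof}
For each $e=(v_1,\dots,v_m)\in\cE$ choose vectors
$g(e,1),\dots,g(e,m)$ with $|g(e,i)|^2=\eta/m$ and
\begin{equation}\label{e:g}
2\ip{g(e,i)}{g(e,j)}=|F(v_i)-F(v_j)|^2-(d_{ij}-2\eta)\qquad(i\ne j).
\end{equation}
This is possible because, by (b), the proposed Gram matrix is
diagonally dominant. For different $e$ we use subspaces orthogonal to
each other and to the values of $F$.

A {\it star} is a sequence $s=(v;e_1,\dots,e_m)$ such that, for each
$i$, the tuple $e_i\in\cE$ has $v$ in position $i$. Put
\[
\Phi(s)=F(v)+\sum_ig(e_i,i),
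\]
and let $Y$ be the set of all the points $\Phi(s)$. The $e_i$ are
distinct, so the sum has squared norm $\eta$. Hence if
$s'=(v';e'_1,\dots,e'_m)$ is also a star then
\[
|\Phi(s)-\Phi(s')|^2=|F(v)-F(v')|^2+2\eta
-2\sum_{(i,j):\ e_i=e'_j}\ip{g(e_i,i)}{g(e_i,j)} .
\]
If $v=v'$ then every term of the last sum has $i=j$, so the squared
distance is at most $2\eta$. If $v\ne v'$ then, by (c), the sum has at
most one term. When it has none, the squared distance is at most $2$
by (a). When it has one, say $e_i=e'_j$, we have $i\ne j$ and the
squared distance is exactly $d_{ij}$ by (\ref{e:g}). Thus $Y$ has
diameter at most $\sqrt2$. Moreover, if $e\in\cE$ and $s_1,\dots,s_m$
are stars such that the $i$th tuple of $s_i$ is $e$ for every $i$,
then $\Phi(s_1),\dots,\Phi(s_m)$ is a copy of $X$.

Now let $Y$ be $r$-coloured, and give each star the colour of its
image. Write $C(e,i)$ for the set of colours of the stars whose $i$th
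tuple is $e$, and for $v\in V$ put
\[
\cF_i(v)=\{C(e,i):\ e\in\cE\text{ has $v$ in position $i$}\}.
\]
The sequence $(\cF_1(v),\dots,\cF_m(v))$ takes at most $K$ values, so
by (d) it is constant on some $e=(v_1,\dots,v_m)\in\cE$. For each $i$
we have $C(e,i)\in\cF_i(v_i)=\cF_i(v_1)$, so there is $e_i\in\cE$ with
$v_1$ in position $i$ and $C(e_i,i)=C(e,i)$. Then
$(v_1;e_1,\dots,e_m)$ is a star, and its colour belongs to every
$C(e,i)$. So for each $i$ there is a star of this colour whose $i$th
tuple is $e$, and these stars give a monochromatic copy of $X$.
\end{proof}

\noindent
{\it Proof of Theorem~\ref{t:main}.}
The necessity of the condition is due to Corsten and Frankl~\cite{cf};
we include a short proof. Let $\rho>1$ and put
$\delta=(\rho^2-1)/\sum_i|\lambda_i|$. By Jung's theorem, any set $Y$
of diameter at most $\sqrt2$ lies in a ball of radius $1$, which we
centre at the origin. Colour $y\in Y$ by $\lfloor|y|^2/\delta\rfloor$.
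This uses at most $1+1/\delta$ colours, and a monochromatic copy of
$X$ would satisfy
\[
\sum_i\lambda_i|x_i|^2=|x_1|^2+\sum_i\lambda_i\big(|x_i|^2-|x_1|^2\big)
<1+\delta\sum_i|\lambda_i|=\rho^2,
\]
contrary to (\ref{e:centre}).

Now let $\rho\le1$, let $r$ be given, and put $K=2^{m2^r}$. Choose $L$
and a family $\cL$ of $m$-subsets of $[L]$, any two sharing at most
one element, such that every $K$-colouring of $[L]$ makes some member
of $\cL$ monochromatic. For instance, by the Hales--Jewett
theorem~\cite{hj} we may take the combinatorial lines of a large power
of $[m]$, with the points numbered in any order. Take $B$ from
Lemma~\ref{l:key}, choose $\eta$ small enough for that lemma and with
$(B+4m)\eta\le1/m^2$, and obtain $\Sigma$, $\nu$ and $f$.

Fix $n\ge K/\eta^4$, let $V=[L]\times\Sigma^n$, and define
\[
F(a,\omega)=n^{-1/2}\big(f(a,\omega_1),\dots,f(a,\omega_n)\big).
\]
Squared distances for $F$ are averages of squared distances for $f$,
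so condition (a) of Lemma~\ref{l:exact} holds. Let $\cE$ consist of
all tuples $((a_1,\omega^1),\dots,(a_m,\omega^m))$ that satisfy the
estimate in (b) and have $\{a_1<\dots<a_m\}\in\cL$. Two such tuples
with two common elements come from the same member of $\cL$, so (c)
holds. We have only to check (d).

Suppose that $V$ is $K$-coloured. For each $a\in[L]$ choose a colour
such that the set $A_a$ of those $\omega$ for which $(a,\omega)$ has
this colour satisfies $\nu^n(A_a)\ge1/K$. There is some
$\{a_1<\dots<a_m\}\in\cL$ on which the chosen colours agree.

Let $\phi_i(\omega)$ be the Hamming distance from $\omega$ to
$A_{a_i}$. Changing one coordinate changes $\phi_i$ by at most $1$, so
under $\nu^n$ its variance is at most $n$ (reveal the coordinates one
at a time). Since $\phi_i$ vanishes with probability at least $1/K$,
its variance is also at least $(\E\phi_i)^2/K$. Hence
$\E\phi_i\le\sqrt{Kn}\le\eta^2n$.

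Form a random $m\times n$ array whose columns are independent samples
of the tuple in Lemma~\ref{l:key}(ii). Each row has distribution
$\nu^n$, and the expected number of columns failing (\ref{e:good}) is
at most $m\eta^2n$. Now replace row $i$ by a nearest element
$\omega^i$ of $A_{a_i}$, for each $i$. The expected number of columns
changed is at most $m\eta^2n$. So for some outcome all but at most
$2m\eta^2n$ columns of the new array satisfy (\ref{e:good}). In the
remaining columns the left-hand side of (\ref{e:good}) is at most $2$.
Averaging over the columns, we get
\[
\Big|\,|F(a_i,\omega^i)-F(a_j,\omega^j)|^2-(d_{ij}-2\eta)\Big|
\le(B+4m)\eta^2\le\eta/m^2
\]
for $i\ne j$. So the points $(a_i,\omega^i)$ form a monochromatic
member of $\cE$. Lemma~\ref{l:exact} now gives the required set $Y$,
whose diameter is exactly $\sqrt2$ because it contains a copy of
$X$.\qed

\section{Proof of Theorem~\ref{t:trans}}
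We use the following case of the theorem of Frankl and R\"odl on
intersection patterns of partitions~\cite{forbidden} (see
also~\cite{strong}). For a finite set $A$, write $T_n$ for the set of
words in $A^n$ in which all elements of $A$ occur equally often.

\begin{theorem}[Frankl and R\"odl]\label{t:fr}
Let $\mu$ be a probability distribution on $A^m$ that gives every
point a positive rational mass, and whose $m$ marginals are uniform.
Then there is $0<\varepsilon<1$ such that the following holds for all
large $n$ for which $n\mu$ is integer-valued. Every subset of $T_n$ of
size at least $(1-\varepsilon)^n|T_n|$ contains words
$\omega^1,\dots,\omega^m$ such that each $\alpha\in A^m$ occurs
exactly $n\mu(\alpha)$ times among the columns
$(\omega^1_k,\dots,\omega^m_k)$.
\end{theorem}

We combine this with the tensor products of Lemma~\ref{l:key}, now
without marks, and with the tensor squares of Kahn and
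Kalai~\cite{kk}.

\medskip\noindent
{\it Proof of Theorem~\ref{t:trans}.}
Suppose first that $X$ lies in a transitive set $Y$ of diameter
$\sqrt2$. With the centroid of $Y$ as origin, all points of $Y$ have
the same norm $R$. The mean of $|y-y'|^2$ over $Y\times Y$ is $2R^2$,
and it is less than $2$ because of the terms with $y=y'$. So
(\ref{e:centre}) gives $\rho\le R<1$.

Conversely, let $\rho<1$, so that $G$ is positive definite. For
$w\in[m]^N$ write $c_i(w)$ for the number of occurrences of $i$ in
$w$, and let
\[
P=\{(w,k):\ w\in[m]^N,\ 1\le k\le\max_ic_i(w)\}.
\]
Let $Q$ be the set of axis-parallel lines in $[m]^N$, the $i$th point
of a line being the one whose varying coordinate is $i$. A word $w$ is
the $i$th point of exactly $c_i(w)$ lines. So for each $i$ there is an
injection $\pi_i:Q\to P$ that sends each line to a pair $(w,k)$ in
which $w$ is its $i$th point.

We have $|Q|=Nm^{N-1}$, and the mean of $\max_ic_i(w)$ is at most
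$N/m+\sqrt{mN}$, so $|Q|/|P|\to1$ as $N\to\infty$. We may therefore
fix $N$ and a rational $0<\kappa<1$ for which
$\theta=\kappa^4|Q|/|P|$ is so close to $1$ that $I+(G-I)/\theta$ is
positive definite. Let $u_1,\dots,u_m\in\R^m$ be unit vectors with
this Gram matrix, and for $p=(w,k)\in P$ put
$U_p=u_{w_1}\otimes\dots\otimes u_{w_N}$. The $U_p$ are unit vectors
with non-negative inner products, and
\begin{equation}\label{e:line}
\ip{U_{\pi_i(q)}}{U_{\pi_j(q)}}=G_{ij}/\theta\qquad(q\in Q,\ i\ne j).
\end{equation}

Take $A=\{-1,1\}^P$, and let $n$ be a multiple of $|A|$. For
$\omega\in T_n$ and $p\in P$ let
$\xi_p(\omega)=n^{-1/2}(\omega_1(p),\dots,\omega_n(p))$. For each
$\omega$ these vectors are orthonormal. Put
\[
\Psi(\omega)=|P|^{-1/2}\sum_{p\in P}U_p\otimes\xi_p(\omega)\otimes\xi_p(\omega),
\]
so that
\begin{equation}\label{e:psi}
\ip{\Psi(\omega)}{\Psi(\omega')}=\frac1{|P|}\sum_{p,p'\in P}
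\ip{U_p}{U_{p'}}\ip{\xi_p(\omega)}{\xi_{p'}(\omega')}^2 .
\end{equation}
This is non-negative, and equals $1$ when $\omega=\omega'$. Hence
$Y=\Psi(T_n)$ has diameter at most $\sqrt2$. The symmetric group $S_n$
acts transitively on $T_n$, and under $\Psi$ this corresponds to an
action by isometries, permuting the coordinates of $\R^n$. So $Y$ is
transitive, and all fibres of $\Psi$ over $Y$ have the same size.

Define random signs $\zeta_i(p)$, for $i\in[m]$ and $p\in P$, as
follows, making all choices independently. Choose a uniform sign for
each line $q\in Q$. If $p=\pi_i(q)$, let $\zeta_i(p)$ be the sign of
$q$ multiplied by a fresh random sign of mean $\kappa$. If
$p\notin\pi_i(Q)$, let $\zeta_i(p)$ be a uniform sign. The
distribution $\mu$ of $(\zeta_1,\dots,\zeta_m)$ satisfies the
hypotheses of Theorem~\ref{t:fr}. For $i\ne j$, the mean of
$\zeta_i(p)\zeta_j(p')$ is $\kappa^2$ if $(p,p')=(\pi_i(q),\pi_j(q))$
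for some $q$, and is $0$ otherwise.

If $\omega^1,\dots,\omega^m$ are as in Theorem~\ref{t:fr} then
$\ip{\xi_p(\omega^i)}{\xi_{p'}(\omega^j)}$ is exactly this mean. So
(\ref{e:line}) and (\ref{e:psi}) give
\[
\ip{\Psi(\omega^i)}{\Psi(\omega^j)}
=\frac{|Q|}{|P|}\cdot\frac{G_{ij}}\theta\cdot\kappa^4=G_{ij}\qquad(i\ne j),
\]
and the points $\Psi(\omega^i)$ form a copy of $X$. Thus, whenever $n$
is large and $n\mu$ is integer-valued, every subset of $Y$ of size at
least $(1-\varepsilon)^n|Y|$ contains a copy of $X$. In particular $Y$
has diameter exactly $\sqrt2$.

Finally, $Y$ lies in a space of dimension $m^Nn^2$, and $N$, $\mu$ and
$\varepsilon$ depend only on $X$. Given a large $d$, take the greatest
$n$ for which $n\mu$ is integer-valued and $m^Nn^2\le d$. This $n$ is
at least a positive constant times $\sqrt d$, which gives the stated
bound.\qed

\end{document}
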